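\documentstyle[twocolumn,prl,aps]{revtex}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bear}{\begin{eqnarray}}
\newcommand{\eear}{\end{eqnarray}}
\newcommand{\al}{\alpha}
\newcommand{\dg}{\dagger}

\begin{document}
\draft
\wideabs{
\title{All energy exchange patterns and complete phase control of
multisoliton collisions in coupled nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which redistributions of energy are possible when $M$ bright
solitons of the $N$-coupled nonlinear Schr\"odinger equations ($N$-CNLS)
collide, for any $M,N\geq2$ and any amplitudes and distinct velocities.
Every small redistribution that conserves the energy of each soliton and
of each mode is shown to occur in one collision, and to be selectable by
the incoming phases alone. This classifies the patterns of enhancement
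and suppression. Their number, known to be $2^N-2$ for two solitons, is
found for all $M$. We then remove the restriction to small changes.
Repeating one collision, with the phases reset in between, leads exactly
from one energy distribution to another if and only if both have the same
conserved totals and the same splitting into groups of solitons with no
mode in common. The results carry over to partially coherent solitons
(PCS).
\end{abstract}
}

Vector solitons can trade energy among their modes when they collide,
which makes them candidates for optical switching and logic [1,2]. The
basic model, for pulses in multimode fibers as well as for mutually
incoherent beams in Kerr-like media, is the $N$-CNLS system
\be
iq_{jz}+q_{jtt}+2\mu\sum_{p=1}^N|q_p|^2q_j=0,\quad j=1,\ldots,N,
\ee
where $q_j$ is the envelope of mode $j$ and $\mu>0$. For $N=2$ the change
of polarization in a collision was found by Manakov [3] and made explicit
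in Ref.~[4]. Kanna and Lakshmanan [5] gave the two-soliton solution for
all $N$, counted $2^N-2$ ways in which the modes of a soliton can be
enhanced or suppressed, and identified the PCS as multisoliton solutions.
They later obtained three- and four-soliton solutions and conditions for
restoring the state of a soliton [6]. The $M$-soliton solution is known in
closed form [7,8]. Its collision factorizes into pair collisions [9-11]
and acts symplectically on the polarizations [12], and the stationary
localized solutions have recently been classified for all $N$ [13]. These
works compute the outcome of a given collision. To our knowledge the
converse question, which outcomes can be produced, has remained open even
at the level of the enhancement patterns of three solitons.

This Letter addresses that question for arbitrary $M$, $N$ and wave
numbers. For a single collision we show that the two conservation laws are
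the only restriction on small energy changes (Theorem 1), and we list and
count all patterns (Theorem 2). For repeated collisions we determine
exactly which energy distributions can be reached from a given one,
including those with completely suppressed components (Theorem 3). Parts
(a) and (b) put known facts into the form needed for the proofs.

\emph{(a) $M$-soliton solution:}
Scale $\mu$ to $1$, let $M,N\geq2$, and write $q$ as a row vector. Fix wave
numbers $k_l=a_l+ib_l$ with $a_l>0$ and $b_1>\cdots>b_M$, so that soliton
$l$ has amplitude $a_l$ and velocity $2b_l$. Let $\al$ be an $M\times N$
matrix with nonzero rows. Put $K={\rm diag}(k_l)$,
$\eta_l=k_l(t+ik_lz)$, $\Xi={\rm diag}(e^{\eta_l})$, $\Phi=\Xi\al$, and
\be
C_{lm}=\frac{1}{k_l+k_m^*},\qquad
H_{lm}=\frac{(\al\al^\dg)_{lm}}{k_l+k_m^*}.
\ee
Both matrices are positive definite, being Gram matrices of independent
exponentials on a half line. With ${\bf 1}=(1,\ldots,1)^T$, the Gram form
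of the $M$-soliton solution [7,8] is
\be
q={\bf 1}^TY^{-1}\Phi,\qquad Y=C+\Xi H\Xi^\dg .
\label{sol}
\ee
To check it, use $\Phi_t=K\Phi$, $\Phi_z=iK^2\Phi$, $Y_t=\Phi\Phi^\dg$,
$Y_z=i(K\Phi\Phi^\dg-\Phi\Phi^\dg K^\dg)$ and
$KY+YK^\dg={\bf 1}{\bf 1}^T+\Phi\Phi^\dg$. For $\Psi=Y^{-1}\Phi$ and
$F=\Phi^\dg\Psi$ these give $F_t=q^\dg q$ and
$i\Psi_z+\Psi_{tt}=-2\Psi F_t$, from which Eq.~(1) follows.

\emph{(b) Asymptotic analysis:}
Since $F\to0$ as $t\to-\infty$,
\be
\int_{-\infty}^tq^\dg q\,dt'=F
=\al^\dg\left(H+\Xi^{-1}C(\Xi^\dg)^{-1}\right)^{-1}\al .
\ee
Follow a ray $t=Vz$ with $V\neq2b_l$ for all $l$, and let $J$ be the set of
$l$ for which ${\rm Re}\,\eta_l\to+\infty$. For $l\notin J$ multiply row
$l$ of the bracket by $e^{\eta_l}$ and column $l$ by $e^{\eta_l^*}$. The
bracket then tends to the direct sum of the submatrices $H_J$ and
$C_{J^c}$, so
\be
F\to\al_J^\dg H_J^{-1}\al_J ,
\label{ray}
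\ee
where $\al_J$ consists of the rows in $J$. As
${\rm Re}\,\eta_l=a_l(t-2b_lz)$, the set $J$ is an initial segment of
$1,\ldots,M$ for $z\to-\infty$ and a final segment for $z\to+\infty$.
Factorize $H=LL^\dg=RR^\dg$ with $L$ lower and $R$ upper triangular, and
put
\be
X=L^{-1}\al,\qquad X^+=R^{-1}\al=UX ,
\label{law}
\ee
where $U=R^{-1}L$ is unitary. The limit (\ref{ray}) is
$\sum_{l\in J}x_l^\dg x_l$ for $z\to-\infty$, where $x_l$ is row $l$ of
$X$, and it is the same sum over the rows of $X^+$ for $z\to+\infty$. Hence
these rows are the incoming and outgoing polarizations, and the energy of
soliton $l$ in mode $j$ changes from
\be
E_{lj}=|X_{lj}|^2\quad\mbox{to}\quad E^+_{lj}=|X^+_{lj}|^2 .
\ee
In the notation of Ref.~[5] these are $2k_{lR}|A_j^{l\mp}|^2$. We call $E$
the {\it table} of the state $X$.

From $KH+HK^\dg=\al\al^\dg$, the lower triangular matrix $T=L^{-1}KL$
satisfies $T+T^\dg=XX^\dg$. The upper triangular matrix
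$UTU^\dg=R^{-1}KR$ is related to $X^+$ in the same way. Therefore
\bear
T&=&K+[XX^\dg]_{\rm below\ diagonal},\nonumber\\
UTU^\dg&=&K+[X^+X^{+\dg}]_{\rm above\ diagonal},
\label{tri}
\eear
and $|x_l|^2=|x_l^+|^2=2a_l$. Such matrices are the triangular models of
Liv\v{s}ic [14]. Conversely, any $X$ with $|x_l|^2=2a_l$ is an incoming
state: define $T$ by Eq.~(\ref{tri}), solve $LT=KL$ with $L$ lower
triangular and $L_{ll}=1$, and take $\al=LX$. With $R_{ll}>0$ this makes
$U$ a smooth function of $XX^\dg$ alone. Since the $k_l$ are distinct,
$U$ is determined, up to phases of its rows, by the requirement that
$UTU^\dg$ be upper triangular with diagonal $K$.

The overall phase of a row is irrelevant here, so we regard the collision
as a map ${\cal S}$ on a product of $M$ complex projective spaces. It has
four properties.

(i) {\it Conservation.} The tables $E$ and $E^+$ have the same row sums
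$2a_l$ and, because $U$ is unitary, the same column sums.

(ii) {\it Factorization} [9-11]. The diagonal of $T$ can be reversed by
exchanging neighboring entries with $2\times2$ unitary matrices. By the
uniqueness of $U$, all orders of exchange give the same result. In terms
of the columns $u_l=x_l^\dg$, the exchange of $l<m$ reads
\bear
u_l&\to&(k_l-k_m+u_mu_m^\dg)\,u_l,\nonumber\\
u_m&\to&(k_m^*-k_l^*+u_lu_l^\dg)\,u_m,
\label{pair}
\eear
followed by normalization to the original lengths. The two matrices in
Eq.~(\ref{pair}) are invertible, since $k_l-k_m$ is not real.

(iii) {\it Reversibility.} Transposing Eq.~(\ref{tri}) shows that the
incoming state $(X^+)^*$ has the outgoing state $X^*$. So ${\cal S}$ is a
diffeomorphism, and whenever one collision leads from $E$ to $E^+$,
another leads from $E^+$ to $E$.

(iv) {\it Symplectic property} [12]. Let
$\theta={\rm Im}\,{\rm tr}(X^\dg dX)$ and $\omega=d\theta$. Then
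\bear
\theta^+-\theta&=&{\rm Im}\,{\rm tr}[U^\dg dU\,(T+T^\dg)]
=2\,{\rm Im}\,{\rm tr}(U^\dg dU\,T)\nonumber\\
&=&-2\sum_lb_l\,d\ln R_{ll},
\eear
so ${\cal S}$ preserves $\omega$. The Hamiltonian flow of $E_{lj}$ rotates
the phase of $X_{lj}$.

\emph{(c) Energy exchange in one collision:}
Call a real $M\times N$ matrix $\Delta$ {\it conservative} if all its row
and column sums vanish. By (i), $E^+-E$ is conservative. For small changes
there is no other restriction.

{\bf Theorem 1.} {\it There are positive numbers
$\rho_1,\ldots,\rho_M,\delta,r_*$, depending only on $k_1,\ldots,k_M$, with
the following property. For any $N\geq2$ and any $r_1,\ldots,r_{N-1}>0$
with sum $r\leq r_*$, fix the incoming table}
\be
E_{lj}=r_j\rho_l^2\;\;(j<N),\qquad E_{lN}=2a_l-r\rho_l^2 .
\label{tab}
\ee
{\it Then every conservative $\Delta$ with
$\sum_l|\Delta_{lj}|\leq\delta r_j$ for $j<N$ equals $E^+-E$ for a suitable
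choice of the incoming phases. In particular, every conservative $\Delta$
with $\sum_{l,j}|\Delta_{lj}|<\delta r_*$ occurs in a collision.}

{\it Proof.} Suppose first that all energy is in mode $N$, so that the only
nonzero column of $X$ is $y=(\sqrt{2a_l})_l$. Let $T_0$ and $W$ be the
corresponding $T$ and $U$. We multiply $U$ throughout by a fixed diagonal
unitary matrix so that $Wy=y$. Equation (\ref{tri}) gives
$WT_0W^\dg=T_0^T$, and transposing shows that $W^T$ satisfies the same
relation. Hence $W^T=DW$ with $D$ diagonal. As $y$ is real, $W^Ty=y$, which
forces $D=1$. Thus $W$ is symmetric and $W^*=W^{-1}$.

The last column $w$ of $W$ has no zero entry. Indeed $T_0^Tw=k_Mw$, and for
$\gamma_l=\sum_{m\geq l}y_mw_m$ and $l<M$ this reads
\be
w_l=-\frac{y_l\gamma_{l+1}}{k_l-k_M},\qquad
\gamma_l=-\frac{k_l^*+k_M}{k_l-k_M}\,\gamma_{l+1}.
\ee
So the $w_l$ are all zero or all nonzero, and $|w|=1$.

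Now take a column $\zeta$ with $W\zeta=\zeta^*$. For unitary $U$ and
$\phi={\rm diag}(\phi_1,\ldots,\phi_{M-1},0)$ define
\be
f_l(U,\phi)=|(Ue^{i\phi}\zeta)_l|^2-|\zeta_l|^2 .
\ee
Then $\sum_lf_l=0$ and $f(W,0)=0$, and at $(W,0)$
\be
\frac{\partial f_l}{\partial\phi_m}
=i\left[\zeta_lW_{lm}\zeta_m-(W\zeta)_lW_{lm}^*(W\zeta)_m\right].
\label{jac}
\ee
Let $p(\zeta)$ be the determinant of the right side over $l,m<M$, regarded
as a polynomial in all complex $\zeta$. At $\zeta=(0,\ldots,0,1)^T$ the
first term drops out, and Cramer's rule with $(W^*)^{-1}=W$ gives
\be
p=(-i)^{M-1}\,w_M\det W^*\prod_{l<M}w_l^2\neq0 .
\ee
The solutions of $W\zeta=\zeta^*$ are the fixed points of the antilinear
involution $\zeta\to W^*\zeta^*$. They form a real form of ${\bf C}^M$, on
which a nonzero polynomial cannot vanish identically. We may therefore fix
such a $\zeta$ with $p(\zeta)\prod_l\zeta_l\neq0$, and we set
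$\rho_l=|\zeta_l|$. By the implicit function theorem there are $\delta>0$
and a bounded continuous function $\phi(U,d)$ that solves $f(U,\phi)=d$
whenever $\|U-W\|\leq\delta$, $\sum_ld_l=0$ and $\sum_l|d_l|\leq\delta$.

Give $X$ the columns $\sqrt{r_j}\,e^{i\phi^{(j)}}\zeta$ for $j<N$, and a
positive last column, so that its table is (\ref{tab}). Then
$XX^\dg=yy^T+O(r)$, uniformly in $N$ and in the phases. Choose $r_*$ so
small that the table is positive and $\|U-W\|\leq\delta$ for $r\leq r_*$.
With $\Delta_j$ the $j$th column of $\Delta$, the assignment
\be
\phi^{(j)}\to\phi\left(U(X),\Delta_j/r_j\right),\quad j<N,
\ee
is a bounded continuous map of the space of phases into itself. By
Brouwer's theorem it has a fixed point. There the first $N-1$ columns of
$E^+-E$ are those of $\Delta$, and the last one follows from the row sums.
For the final assertion take $r_j$ slightly larger than
$\sum_l|\Delta_{lj}|/\delta$. This proves the theorem.

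The {\it pattern} of a collision is the array of signs of $E^+-E$. Draw it
as a directed graph on the solitons and the modes, with an arrow $l\to j$
for an enhancement, $j\to l$ for a suppression, and no arrow if the energy
is unchanged.

{\bf Theorem 2.} {\it For any fixed wave numbers, a pattern occurs if and
only if each of its arrows lies on a directed cycle. The number of patterns
in which all $MN$ energies change is}
\be
P_{M,N}=\sum\frac{(-1)^{n-1}M!}{m_1!\cdots m_n!}
\Big(\sum_{i=1}^n2^{m_i}-n-1\Big)^N,
\label{count}
\ee
{\it summed over all ordered tuples $(m_1,\ldots,m_n)$ of positive integers
with sum $M$.}

For two, three and four solitons this gives
\bear
P_{2,N}&=&2^N-2,\nonumber\\
P_{3,N}&=&6^N-6\cdot3^N+6\cdot2^N,\\
P_{4,N}&=&14^N-8\cdot7^N-6\cdot5^N+36\cdot4^N-24\cdot3^N.\nonumber
\eear
The first line is the count of Ref.~[5]. Three solitons in three modes can
exchange energy in exactly $102$ ways, and four solitons in four modes in
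$22730$ ways. It is not enough that each soliton and each mode show both
signs. For example, with $M=N=4$, solitons $1,2$ cannot both gain in modes
$3,4$ while solitons $3,4$ both lose in modes $1,2$.

{\it Proof.} A matrix $\Delta$ is conservative exactly when the weights
$|\Delta_{lj}|$ on the arrows have equal inflow and outflow at each vertex.
Such a flow is a sum of flows around directed cycles, which proves
necessity. Conversely, add one cycle through each arrow, scale the
resulting $\Delta$ down, and apply Theorem 1.

Orientations with this cycle property are known to be counted by the Tutte
polynomial at $(0,2)$ [15]. We evaluate their number directly. Let $G_j$ be
the set of solitons enhanced in mode $j$. Call a set of solitons proper if
it is neither empty nor full, and call two sets comparable if one contains
the other. When all arrows are present, the cycle condition says that some
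arrow leaves every nonempty vertex set other than the whole. Equivalently,
all $G_j$ are proper, and the family ${\cal B}$ of proper sets comparable
with every $G_j$ is empty.

Let all $G_j$ be proper. If ${\cal B}$ is not empty, one of its members is
comparable with all the others. Take the union of the members contained in
$G_1$ or, if there are none, the intersection of all members. Inserting or
deleting this member pairs the chains in ${\cal B}$ of even length with
those of odd length. So the sum of $(-1)^{\rm length}$ over all chains, the
empty one included, is $1$ if ${\cal B}$ is empty and $0$ otherwise. Sum
this over $G_1,\ldots,G_N$ and exchange the two sums. A chain of $n-1$
proper sets divides the solitons into ordered blocks of sizes
$m_1,\ldots,m_n$, and $\sum_i2^{m_i}-n-1$ proper sets are comparable with
all its members. This gives Eq.~(\ref{count}).

\emph{(d) Cascaded collisions:}
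One collision cannot produce every large change, since by
Eq.~(\ref{pair}) fast solitons hardly affect each other. Consider therefore
a {\it cascade}. This is a finite sequence of collisions with the same
$k_l$, in which each incoming table equals the preceding outgoing one while
the phases are chosen freely. The {\it support graph} of a table joins
soliton $l$ to mode $j$ when $E_{lj}>0$.

{\bf Theorem 3.} {\it Let $E$ and $E'$ be nonnegative tables with row sums
$2a_l$. A cascade leads from $E$ to $E'$ if and only if they have the same
column sums and their support graphs split the solitons and modes into the
same connected components.}

In particular, any two positive tables with the same totals are joined.
Suppose that all modes carry energy and that no proper subset of the
solitons has the same total energy as a subset of the modes, which is the
generic case. Then every support graph is connected, so {\it every} table
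with the given totals is reached exactly. This includes the extreme tables,
in which $(M-1)(N-1)$ components are completely suppressed.

The proof uses the following consequence of (ii). Letting soliton $1$
collide first, its outgoing vector is proportional to $s_M$, where
\be
s_1=u_1,\qquad s_m=(k_1-k_m+u_mu_m^\dg)\,s_{m-1}.
\label{rec}
\ee
Write one step as $(h+uu^\dg)s$, with $h$ not real. Its $j$th component is
\be
(h+|u_j|^2)s_j+u_j\sum_{n\neq j}u_n^*s_n .
\label{grow}
\ee
As a function of the phases of $u$, this is not identically zero if
$s_j\neq0$. The same holds if $u_j\neq0$ and $u$, $s$ occupy a common mode.

{\bf Lemma.} {\it Let $E$ be a positive table and $c$ a real matrix.
Suppose that, for every state with table $E$, the outgoing energies of
soliton $1$ are unchanged by $X_{lj}\to e^{i\tau c_{lj}}X_{lj}$ for all
$\tau$. Then $c_{lj}=c_l+c'_j$.}

{\it Proof.} We first establish the following claim. Let $\sigma(\tau)$ be
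a continuous path of vectors with no zero component. Suppose that the
relative intensities of $(h+uu^\dg)\sigma(\tau)$ are independent of $\tau$
for every $u$ with given moduli $|u_n|=\nu_n>0$. Then
$\sigma(\tau)\propto\sigma(0)$.

Put $\xi_n=u_n^*/\nu_n$. The $j$th component is $u_j\ell_j$, where
\be
\ell_j(\xi)=\sum_n(h\delta_{jn}+\nu_n^2)\,\sigma_n\xi_n/\nu_n .
\ee
Let $\ell_j^\#$ be the Laurent polynomial equal to $\ell_j^*$ on the torus
$|\xi_n|=1$. The rational function $Q=\ell_1\ell_1^\#/(\ell_2\ell_2^\#)$
does not depend on $\tau$. It is not a constant $\kappa\geq0$, for then the
coefficient of $\xi_1/\xi_2$ would give
$(h+\nu_1^2)\nu_2^2=\kappa\nu_1^2(h^*+\nu_2^2)$, whose imaginary part is
impossible. All four factors of $Q$ are irreducible Laurent polynomials. If
$\ell_1$ cancelled against one factor of the denominator, $\ell_1^\#$ would
cancel against the other. Then $Q$ would be a monomial, nonnegative on the
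torus, and hence constant. So for every $\tau$, $\ell_1$ is one of the
finitely many irreducible factors of the reduced numerator of $Q$. Thus
$\sigma(\tau)$ has finitely many possible directions, and continuity gives
the claim.

We now show by induction on $m$ that invariance of the relative intensities
of $s_m$ forces the first $m$ rows of $c$ to differ by constants. This is
trivial for $m=1$. The flow multiplies $u_l$ by
$D_l={\rm diag}(e^{-i\tau c_{lj}})$. By Eq.~(\ref{grow}), $s_{m-1}$ has no
zero component for a dense set of phases of $u_1,\ldots,u_{m-1}$. For these
phases and small $\tau$, apply the claim to
$\sigma=D_m^{-1}s_{m-1}(\tau)$. It gives
\be
s_{m-1}(\tau)\propto D_ms_{m-1}(0).
\label{ind}
\ee
So the $\tau$ derivative of the relative intensities of $s_{m-1}$ vanishes
on a dense set of phases, and hence everywhere. By induction the first
$m-1$ rows of $c$ differ by constants, so that
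$s_{m-1}(\tau)\propto D_1s_{m-1}(0)$. Comparison with Eq.~(\ref{ind}) gives
$D_m\propto D_1$. The case $m=M$ is the lemma.

{\it Proof of Theorem 3.} Solitons in different components are orthogonal,
and by Eq.~(\ref{pair}) they pass each other unchanged. A collision
therefore cannot merge components, and by (iii) it cannot split them.
Together with (i) this proves necessity. Sufficiency takes four steps.

{\it Step 1. Positive tables with equal column sums are joined.} Let
$Z_{lj}$ and $Z^+_{lj}$ be the Hamiltonian vector fields of $E_{lj}$ and of
$E^+_{lj}=E_{lj}\circ{\cal S}$. The flow of $Z_{lj}$ preserves the incoming
table. By (iv), the flow of $Z^+_{lj}$ preserves the outgoing table, so by
(iii) it changes the incoming table as a cascade of two collisions can. Let
${\cal O}$ be the set of states obtained from a state $X$ by composing
these flows. The orbit theorem [16] states that such a set is an immersed
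submanifold, that the fields are tangent to it, and that their flows map it
diffeomorphically onto itself. The column sums are constant on ${\cal O}$.

Suppose that the table of $X$ is positive. The vectors $Z_{lj}(X)$ span a
Lagrangian subspace contained in the tangent space of ${\cal O}$. Hence any
vector at $X$ that is $\omega$-orthogonal to ${\cal O}$ has the form
$Z_c=\sum c_{lj}Z_{lj}$. Phase rotations preserve $\omega$, ${\cal O}$ and
the fields $Z_{lj}$. So $Z_c$, with the same $c$, is $\omega$-orthogonal to
${\cal O}$ at every state with this table. Orthogonality to $Z^+_{1j}$
means $dE^+_{1j}(Z_c)=0$, and the lemma gives $c_{lj}=c_l+c'_j$. The $c_l$
act trivially, so $Z_c$ is the Hamiltonian field of a linear combination of
the column sums.

It follows that ${\cal O}$ has the same tangent space at $X$ as the level
set of the column sums, and so contains a neighborhood of $X$ in that level
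set. The states with a positive table and given column sums form the
product of a convex set and a torus. This connected set is partitioned by
the orbits into open pieces, so it lies in one orbit.

{\it Step 2. If the support graph is connected, soliton $1$ can be spread
over all modes.} If soliton $1$ misses a mode, connectedness provides a
soliton that shares a mode with it and also occupies a mode that it misses.
By Eqs.~(\ref{rec}) and (\ref{grow}), for generic phases soliton $1$ keeps
all its modes and gains this one. The graph stays connected, so at most
$N-1$ collisions are needed.

{\it Step 3. One more collision makes the table positive.} Let solitons
$2,\ldots,M$ collide among themselves first, and let soliton $1$ then pass
them. We vary only the phases of $u_1$, which now has no zero component. At
each stage the vector of soliton $1$ is proportional to $\sigma=Bu_1$, with
$B$ invertible and independent of $u_1$. Its outgoing components are
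therefore nonzero for generic phases.

Let $v$ be the vector of soliton $m$ just before it meets soliton $1$; it
does not depend on $u_1$. By Eq.~(\ref{pair}), the $j$th outgoing component
of soliton $m$ is a nonzero multiple of
\be
\sigma^\dg A\sigma,\qquad A=hv_j+2a_1ve_j^T,\quad h=k_m^*-k_1^*,
\ee
where $e_j$ is the $j$th unit vector. It suffices to show that this does
not vanish for all phases. If it did, $\Omega=B^\dg AB$ would be diagonal,
with $\sum_n|(u_1)_n|^2\Omega_{nn}=0$. For $v_j=0$ this is impossible,
because $\Omega$ then has rank one.

For $v_j\neq0$ write $A=v_j(h+ge_j^T)$, where $g_j=2a_1$, and fix the
phases. From $\sigma^\dg A\sigma=0$ we get $\sigma_j\neq0$. For each $n$
consider the plane with basis $\sigma'=(u_1)_nBe_n$ and $\sigma-\sigma'$,
and let $\Pi$ be the orthogonal projection onto it. In this basis the form
of $A$ is diagonal with opposite entries. So the operator
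$h+(\Pi g)(\Pi e_j)^\dg$ on the plane is a complex multiple of a Hermitian
one. It has the eigenvalue $h$, and therefore becomes Hermitian on division
by $h$. As $\Pi e_j\neq0$, this means $\Pi g=\kappa\Pi e_j$ with $\kappa/h$
real. Pairing with $\sigma$ shows that $\kappa=\sigma^\dg g/\sigma_j^*$ is
the same for all $n$. The $N$ planes span ${\bf C}^N$, so $g=\kappa e_j$
and $\kappa=2a_1$. Then $h$ is real, a contradiction.

{\it Step 4.} By Steps 1--3, any table with a connected graph can be taken
to the table with the same totals whose rows are proportional. That table
is preserved by a collision of parallel polarizations, so it can be held
for any number of collisions. In general the components evolve
independently, and one with a single soliton or a single mode is fixed by
its totals. Bring every other component of $E$ to its proportional table
and hold it there until all have arrived. Do the same for $E'$ and reverse
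that cascade by (iii). This completes the proof.

\emph{(e) Soliton complexes and PCS:}
The $k_l$ may also be distinct with $b_1\geq\cdots\geq b_M$. Solitons of
equal velocity then travel together as a complex. Equations
(\ref{sol})--(\ref{tri}) are unchanged, and by Eq.~(\ref{ray}) the mode
energies of a complex are the sums of the corresponding rows of $E$ or
$E^+$. The proof of Theorem 1 used only that the $k_l$ are distinct. So
every small conservative exchange among two or more complexes occurs, and
Theorem 2 holds with $M$ the number of complexes.

A PCS is a complex whose constituents have mutually orthogonal
polarizations [5,13]. Let one constituent of each PCS occupy a set of
shared modes, and let every other constituent have a mode of its own. Then
$T$ and $U$ are block diagonal. The constituents with their own modes keep
their polarizations, and the remaining ones obey the collision law of
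simple solitons with distinct velocities. Each complex therefore keeps its
orthogonality, and all three theorems apply to the shared modes.

Energy exchanging collisions have been observed [17], and so has the
transfer of information through successive collisions [18]. Theorem 3 is a
nonlinear counterpart of programmable interferometers in which fixed mixers
alternate with phase shifters [19]. Here the mixing is supplied by the
collision, and no wave number needs tuning. The cascade does require an
external element that restores the order of the solitons and resets their
phases. Our proofs establish existence only: they give neither explicit
values of $\delta$ and $r_*$ nor a bound on the length of a cascade.

In conclusion, the conservation of soliton and mode energies is the only
restriction on small shape changes in an $M$-soliton collision of the
$N$-CNLS equations, whatever the wave numbers. This determines all patterns
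of enhancement and suppression and extends the count $2^N-2$ to any number
of solitons. For repeated collisions the only further restriction is that
the splitting into groups of solitons with no mode in common cannot change.
Every redistribution compatible with these restrictions can be produced
exactly by a choice of phases.

\end{document}
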